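\documentclass[pra,aps,onecolumn,showkeys]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\claim}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}
\newcommand{\prf}{\noindent{\it Proof.} }
\newcommand{\done}{\hfill$\Box$\medskip}
\begin{document}

\title{Irregular rambling as typical asymptotic motion in game dynamics systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Typical trajectories of a game dynamics system can converge to a
heteroclinic network while visiting its saddles in a chaotic order
forever. This is proved in three forms. For Chawanya's five-species
system, the law of the whole infinite saddle-sequence approaches, in
total variation, the law generated by an expanding map of an interval.
For another open set of five-species games, almost every trajectory in
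an open set has a saddle-sequence of positive entropy. With more
species, every piecewise affine map with invertible branches, and hence
every finite Markov chain, governs the order of visits of almost every
trajectory in an open set of some game.
\end{abstract}

\keywords{heteroclinic network, replicator, game dynamics, chaos,
entropy, non-stationary motion}
\maketitle

In this paper, we will prove that irregular rambling over the saddles
of a heteroclinic network is a true asymptotic behavior of game
dynamics. The trajectory converges to the network, its stays near the
saddles grow geometrically, and the order of the visits remains chaotic
for all time. The behavior can occupy an open set of initial conditions
up to measure zero, and it is robust against changes of the parameters.
If enough species are allowed, the statistics of the visits can be
prescribed at will.

The system is the replicator equation \cite{TJ,HS},
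\begin{equation}
\dot x_i=\lambda_ix_i,\qquad
\lambda_i=s_i-\sum_{j=1}^n s_jx_j,\qquad
s_i=\sum_{j=1}^n g_{ij}x_j,
\label{game}
\end{equation}
on the simplex $x_i\ge0$, $\sum x_i=1$. Every face is invariant, so
connections between saddles on the border can be robust. We denote a
saddle by the set of species present in it.

The rambling motion was discovered by Chawanya \cite{Chaw} for the matrix
\begin{equation}
g=\begin{pmatrix}
-1&-20&-0.4&-1&1\\
1.5&0&-0.7&-7.3&0.5\\
X&1&0&0&-0.1\\
-0.9&0.8&1&-1&-0.1\\
0&-8&0.7&1.3&0
\end{pmatrix}
\label{chaw}
\end{equation}
at $X=0.32$. He approximated the motion of $\log x_i$ by a piecewise
linear one, and reduced it to a map $f$ for the ratio
$Z=\log x_1/\log x_2$. The branches of $f$ correspond to three cycles
$C1$, $C2$, $C3$ (table \ref{tab}), and $C2$ loses its stability at
$X_c=2.5729/10.422=0.24687\ldots$. The link between $f$ and the flow
rested on simulation, and on the sketch of a proof that any finite
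number of steps can be reproduced.

Later work has developed this reduction mainly for periodic
saddle-sequences, whose stability is decided by a transition matrix
\cite{Podv,PR,Peixe,BP}. Alishah, Duarte and Peixe \cite{ADP} proved
that rescaled Poincar\'e maps along edges converge to the piecewise
linear ones, and obtained horseshoes in Hamiltonian games. Irregular
switching is known to result from complex eigenvalues \cite{Kirk} or
from symmetry \cite{HK}. For quasi-simple networks with real
eigenvalues, on the other hand, not every path can be followed
\cite{CG}, and Bick and Lohse \cite{BL} have asked how many points can
converge to a network aperiodically. The closest results concern
cosmological models, in which the saddles form a continuum. There,
aperiodic chains have stable manifolds of codimension one (see
\cite{SL}), and B\'eguin and Dutilleul \cite{BD} proved that in the
Bianchi IX model such manifolds fill a set of positive measure.

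Our first result settles the original example. Here and below,
``almost every'' refers to Lebesgue measure.

\claim{Theorem 1}{Let $X_c<X\le0.33$, and let the scores $s_i$ be those
of (\ref{chaw}), or any smooth functions sufficiently $C^1$-close to
them. Then $f$ maps $J=[0.81,4]$ into itself and has a unique
absolutely continuous invariant probability $\mu$, whose entropy is
positive. Fix $x_3,x_4,x_5>0$, and take the initial population
proportional to $(e^{-u_1},e^{-u_2},x_3,x_4,x_5)$, with $(u_1,u_2)$
uniformly distributed in $\Omega_U=\{U<u_2<2U,\ u_1/u_2\in J\}$. As
$U\to\infty$ the following hold.

(i) Except with probability $O(U^{-1}\log^2U)$, the trajectory
converges to the network along an infinite sequence of the cycles $C1$,
$C2$, $C3$, every finite block occurs with the frequency given by
$\mu$, and the duration $T_k$ of the $k$-th cycle satisfies
$k^{-1}\log T_k\to\chi$ for a constant $\chi>0$.

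(ii) The law of the whole infinite sequence is within
$O(U^{-1}\log^2U)$, in total variation, of the law of the itinerary
under $f$ of a uniformly distributed point of $J$.}

The second result has no exceptional set of positive measure. It still
uses five species, the least number allowed by the dimension count in
\cite{Chaw}. Consider
\begin{equation}
g=\begin{pmatrix}
0&-1&1&1&-1/2\\
1&0&-\Lambda&0&1/2\\
0&1&0&-2\Lambda&4\\
-1&0&1&0&-1/2\\
1/2&-1/2&1/2-\Lambda&1/2+\Lambda/4&0
\end{pmatrix}.
\label{new}
\end{equation}
The edges of the simplex contain a short cycle $2\to3\to4\to1\to2$ and
a long cycle $2\to3\to4\to1\to5\to2$. All eigenvalues at the vertices
are real.

\claim{Theorem 2}{Let $\Lambda$ be sufficiently large. Every matrix
close enough to (\ref{new}) has a nonempty open set of initial
conditions in which almost every trajectory converges to the union of
these two cycles. Its sequence of short and long turns contains at
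least $1.4^k$ different blocks of length $k$, for every $k$.}

The third result describes which orders of visits can be typical. By a
piecewise affine map we mean a map of a cube $[-1,1]^D$ into itself
which is affine and invertible on each of finitely many convex
polyhedra tiling the cube. A species is said to be visited when its
population rises above $2/3$.

\claim{Theorem 3}{For every piecewise affine map $f$ there are a game
(\ref{game}), disjoint groups of species labeled by the pieces of $f$,
and a nonempty open set $O$ in the simplex, with the following
property. Let $Y$ be any subset of the cube of full measure. Almost
every trajectory from $O$ converges to a heteroclinic network of
vertices and edges, and after finitely many visits it visits the groups
in the order given by the $f$-itinerary of a point of $Y$.}

For example, take an irreducible Markov chain $(p_{ij})$ with
stationary law $(\pi_i)$. Cut an interval into parts $I_i$ in the
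proportions $\pi_i$, cut $I_i$ into parts $I_{ij}$ in the proportions
$p_{ij}$, and map $I_{ij}$ affinely onto $I_j$. Theorem 3 gives a
noiseless game in which almost every trajectory from $O$ reproduces all
the block frequencies of the chain. Earlier universality theorems for
(\ref{game}) embed a given flow in an invariant submanifold of the
interior \cite{AFP1,AFP2}. Theorem 3 instead concerns convergence to
the border, from a set that is open in the whole simplex.

We will first compare the flow with its piecewise linear approximation
over one turn, and then over infinitely many. Below, $C$ and $c$ denote
positive constants whose values may change, and $|Y|$ is the measure of
a set $Y$.

We use logarithmic coordinates in the following form. Let $a_i$ be
linear forms on a vector space $V$, and let $b$ be a smooth map from
the simplex to $V$ such that $s_i(x)=a_ib(x)$, up to a term common to
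all $i$. For any constants $y_i^0$, the solutions of
\begin{equation}
\dot v=b(x(v)),\qquad
x_i(v)=\frac{\exp(y_i^0+a_iv)}{\sum_j\exp(y_j^0+a_jv)}
\label{logflow}
\end{equation}
give solutions of (\ref{game}). For Theorems 1 and 2 we simply take
$V=\R^4$ and $v_i=\log(x_i/x_5)$. We call $\max_ja_jv-a_iv$ the
{\it depth} of species $i$, and say that the species of depth zero
{\it lead}. All derivatives of the vector field (\ref{logflow}) are
bounded. The first derivative is $K(x(v))$, where
\begin{equation}
K(x)\delta=Db(x)\Big(x_i\big(a_i\delta-\sum_jx_ja_j\delta\big)\Big)_{i=1}^n .
\label{K}
\end{equation}

Every saddle $A$ that we use is linearly stable in the subsystem of its
own species. The operator $K(A)$ vanishes on the subspace where the
$a_i$ of these species agree, and on the quotient it acts as the
linearization of that subsystem. Hence
\begin{equation}
\sup_{t\ge0}\|e^{tK(A)}\|<\infty .
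\label{bounded}
\end{equation}
This bound will replace the usual linearization near a saddle, so no
nonresonance condition is needed.

A {\it link} is an orbit $\gamma(t)$ from a saddle $A$ to a saddle $B$
inside a face $F$. We require that $F$ consist of the species of $A$
and one invader $I$ with $\lambda_I(A)>0$, and that $B$ be linearly
stable in $F$. Both ends are then approached exponentially fast. In all
our applications the $a_i$, $i\in F$, are affinely independent. Let
$E\subset V$ be the subspace on which they agree, and let $\tilde E$ be
its translate on which the species of $F$ have the proportions of
$\gamma(0)$. We fix a species $i$ of $A$ and choose the origin of time
so that $x_I/x_i$ has positive derivative at $\gamma(0)$. The section
$\Sigma\supset\tilde E$ is the hyperplane on which this one ratio has
its value at $\gamma(0)$.

A {\it route} is a chain of links $\gamma_0,\dots,\gamma_m$ with
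$\gamma_0=\gamma_m=\gamma$, in which $\gamma_{j-1}$ ends at the saddle
$A_j$ where $\gamma_j$ begins. We write $F_j,E_j,\tilde E_j$ for the
objects attached to $\gamma_j$. For $u\in E$, the approximation of
\cite{Chaw} is the polygon
\begin{equation}
u^0=u,\qquad u^j=u^{j-1}+t_jb(A_j)\in E_j,\qquad u^m=Mu,
\label{polygon}
\end{equation}
where the condition $u^j\in E_j$ determines $t_j$. A {\it cone of the
route} is an open convex polyhedral cone in $E$ on which all $t_j$ are
positive and exactly the species of $F_j$ lead at each $u^j$.

Write $V=E\oplus W$ and $\tilde E=E+w^*$ with $w^*\in W$. A vector
$w\in W$ fixes the proportions of the species of $F$, and so determines
an orbit in that face. Let $Q\subset W$ be a compact set of vectors
whose orbits tend to $A_1$, containing a ball around $w^*$. We call a
quantity {\it negligible} if it is $O(|u|^{-l})$ for every $l$.

\claim{Lemma 1}{Let $\cC$ be a cone of a route. Let $w\in Q$, and let
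$u\in\cC$ be large, with $\dist(u,\partial\cC)\ge\frac12\log^2|u|$. The
population starting from $u+w$ follows the orbit determined by $w$, and
then $\gamma_1,\dots,\gamma_m$, at a negligible distance. After the
time $\sum t_j+O(1)$ the trajectory meets $\Sigma$ at
\begin{equation}
P(u+w)=Mu+h(w)+\varepsilon(u,w).
\label{oneturn}
\end{equation}
Here $h$ is smooth with values in $\tilde E$, and $\varepsilon$ and its
first derivatives are negligible.}

\prf The $t_j$, and the depths at $u^j$ of the species outside $F_j$,
are linear forms positive on $\cC$. They are therefore at least
$c\log^2|u|$.

Replace $\gamma_0$ by the forward orbit determined by $w$, and put
\[
\Gamma_j(t)=v_j+\int_0^tb(\gamma_j(t'))\,dt',
\]
with $v_0=u+w$ and with $v_j\in\tilde E_j$ to be chosen for $j\ge1$.
Along $\Gamma_j$ the species of $F_j$ have exactly the proportions of
$\gamma_j$. The curve $\Gamma_j$ approaches exponentially a line
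$v_j+p_j^++tb(A_{j+1})$ as $t\to\infty$, and for $j\ge1$ a line
$v_j+p_j^-+tb(A_j)$ as $t\to-\infty$. The vectors $p_j^\pm$ are
constants, except that $p_0^+$ depends on $w$. This dependence is
smooth, because $A_1$ is a hyperbolic sink in $F_0$.

The forward line of $\Gamma_{j-1}$ lies in the affine space where the
species of $A_j$ have their equilibrium proportions. In that space
$\tilde E_j+p_j^-$ is a hyperplane, and it is transverse to $b(A_j)$
since the invader has a positive rate. So there is exactly one
$v_j\in\tilde E_j$ for which the backward line of $\Gamma_j$ is the
forward line of $\Gamma_{j-1}$. This rule is affine, with linear part
(\ref{polygon}). Consequently $v_m=Mu+h(w)$, and the curves stay within
$O(1)$ of the polygon.

Define $\tilde v(t)$ by passing from $\Gamma_{j-1}$ to $\Gamma_j$ at
the middle of the $j$-th side. The jumps are $O(e^{-ct_j})$, which is
negligible. Depths are affine and nonnegative along each side. Hence,
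while $\Gamma_j$ is in use, the species outside $F_j$ have depth at
least $c\log^2|u|$. Thus $\tilde v$ solves (\ref{logflow}) with a
negligible defect, over a time $T=O(|u|)$.

The integral of $|x(\tilde v(t))-A_j|$ along the $j$-th side is
bounded. By (\ref{bounded}) and Gronwall's inequality, the forward
propagators of $\dot\delta=K(x(\tilde v))\delta$ are bounded uniformly
in $u$. The difference $\delta=v-\tilde v$ from the true solution
therefore satisfies
\[
\sup|\delta|\le\eta+CT\sup|\delta|^2
\]
on every initial interval of time, with $\eta$ negligible. By
continuation, $\delta$ is negligible. The crossing of $\Sigma$ is
uniformly transverse, so (\ref{oneturn}) holds with $\varepsilon$
negligible.

The same bound on the propagators now holds along the true solution. So
the first derivatives of the flow are $O(1)$ and, by variation of
constants, its second derivatives are $O(T)$. By transversality,
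$D^2\varepsilon=O(|u|)$. All of this remains valid with $\frac13$ in
place of $\frac12$ and with $Q$ slightly enlarged. We may therefore use
Taylor's inequality
$|D\varepsilon|\le2\tau^{-1}\sup|\varepsilon|+\tau\sup|D^2\varepsilon|$
on balls of radius $\tau=|u|^{-l}$, with $l$ arbitrary. It shows that
$D\varepsilon$ is negligible.\done

Now consider finitely many routes through $\gamma$, with disjoint cones
$\cC_\alpha$ and invertible matrices $M_\alpha$. Let $S=M_\alpha$ on
$\cC_\alpha$. We assume that, for some $\kappa>1$,
\begin{equation}
\|(M_{\alpha_{k-1}}\cdots M_{\alpha_0})^{-1}\|\le C\kappa^{-k}
\label{expand}
\end{equation}
whenever $\alpha_0\dots\alpha_{k-1}$ begins the itinerary of a point
under $S$. We call $u$ {\it regular} if $|u|>U_0$ and, for some
$\alpha$, $u\in\cC_\alpha$ and $\dist(u,\partial\cC_\alpha)>\log^2|u|$.
Here $U_0$ is a large constant.

Fix $w_0\in Q$, and write $u_k+w_k=P^k(u+w_0)$. Let $G_k$ be the open
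set of $u$ with $|u|>U$ for which $u_0,\dots,u_{k-1}$ are regular, and
let $G=\bigcap G_k$. The term $h$ in (\ref{oneturn}) is amplified by
$S$, so $u_k$ does not stay close to $S^ku$. It does stay close to
another orbit of $S$, and the correspondence almost preserves volume.

\claim{Lemma 2}{Let $U$ be large. On $G_k$ we have
$|u_k|\ge c\kappa^kU$. There are maps $H_k:G_k\to E$ such that the
first $k$ symbols of the itinerary of $H_k(u)$ are the routes taken by
the trajectory, $S^kH_k(u)=u_k$, and
\begin{equation}
|H_k(u)-u|\le C,\qquad |H_k^{-1}(Y)|\le(1+C/U)\,|Y|
\label{measure}
\end{equation}
for every Borel set $Y$. On $G$ they converge to a map $H$ which also
satisfies (\ref{measure}). The whole sequence of routes is the
itinerary of $H(u)$, and $|S^kH(u)-u_k|\le C$ for all $k$.}

\prf Let $u_j\in\cC_{\alpha_j}$. By Lemma 1 the vectors
$d_j=u_{j+1}-M_{\alpha_j}u_j$ are bounded. Put $z_k=u_k$,
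$z_j=M_{\alpha_j}^{-1}z_{j+1}$ and $H_k(u)=z_0$. Then
\begin{equation}
z_j-u_j=\sum_{l=j}^{k-1}(M_{\alpha_l}\cdots M_{\alpha_j})^{-1}d_l .
\label{series}
\end{equation}
Suppose that $z_l\in\cC_{\alpha_l}$ for $j<l<k$. Then (\ref{expand})
applies to each product once the factor $M_{\alpha_j}$ is removed.
Hence $|z_j-u_j|\le C_0$, with $C_0$ independent of $j$, $k$ and $U_0$.
We take $\log^2U_0>10C_0$, so that $z_j\in\cC_{\alpha_j}$. Descending
induction proves the claim about the itinerary, and (\ref{expand}) then
gives $|u_k|\ge c\kappa^kU$.

Next let $u,u'\in G_k$ take the same routes, with $|u_j-u_j'|\le2C_0$
for $j\le k$. Lemma 1 applies on the segments joining the two orbits.
It gives
\[
\delta_j:=|u_j-u_j'|+|w_j-w_j'|\le L^j|u-u'|
\]
for a constant $L$. Since the $W$-component of $h$ is constant, it also
gives
\[
|w_{j+1}-w_{j+1}'|\le\eta_j\delta_j,\qquad
|d_j-d_j'|\le\eta_j\delta_j+C|w_j-w_j'|,
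\]
where $\eta_j=O((\kappa^jU)^{-l})$ for every $l$. Recall that
$w_0=w_0'$. Choosing $l\ge2$ with $\kappa^l>2L$ and summing
(\ref{series}), we obtain
\[
|H_k(u)-H_k(u')-(u-u')|\le|u-u'|/U .
\]
This applies when $u'$ is close to $u$, so $\|DH_k-1\|\le1/U$. It also
applies when $H_k(u)=H_k(u')$, because the two orbits then share all
the $z_j$. Hence $H_k$ is injective, and (\ref{measure}) follows.

On $G$ the series (\ref{series}) converges as $k\to\infty$, and the
bounds $|z_j-u_j|\le C_0$ persist. For an open set $Y$ we have
$H^{-1}(Y)\subset\liminf H_k^{-1}(Y)$. Fatou's lemma and outer
regularity give (\ref{measure}) for $H$.\done

Let us apply this to the system (\ref{chaw}) and prove Theorem 1. Put
$\sigma=(X-0.1)/2$, so that $0.073<\sigma\le0.115$. In the saddles
$\{1,5\}$ and $\{3,4\}$ the two species have equal populations, and the
growth rates are
\[
\begin{array}{c|ccccc}
&\lambda_1&\lambda_2&\lambda_3&\lambda_4&\lambda_5\\ \hline
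\{5\}&1&0.5&-0.1&-0.1&0\\
\{1,5\}&0&1&\sigma&-0.5&0\\
\{2\}&-20&0&1&0.8&-8\\
\{3\}&-0.4&-0.7&0&1&0.7\\
\{3,4\}&-0.7&-4&0&0&1
\end{array}
\]
The links $\{5\}\to\{1,5\}$, $\{5\}\to\{2\}$, $\{2\}\to\{3\}$,
$\{3\}\to\{5\}$ and $\{3\}\to\{3,4\}$ lie on edges, and their existence
follows from these signs. In the face of the species $3,4,5$ we have
$s_5>s_3$ everywhere, and $s_5>s_4$ near $x_3=0$. So the interior of
this face tends to $\{5\}$. In the face of $1,2,5$ we have $s_2>s_5$
everywhere, and $s_2>s_1$ near $x_5=0$, so its interior tends to
$\{2\}$. This gives the remaining two links, and all seven are robust.

We take for $\gamma$ the link $\{3,4\}\to\{5\}$. The depths $u_1,u_2$
are coordinates on $E$, and $Z=u_1/u_2$. Table \ref{tab} lists the
polygons (\ref{polygon}) in terms of
\[
p=0.1u_1-\sigma(u_2-u_1/2),\qquad
q=0.02u_1+(0.5+0.8\sigma)(u_2-u_1/2).
\]
Set $u_2=1$ and let $0.81\le Z\le2$. Then $p$ increases with $Z$ and
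decreases with $\sigma$, while $q$ does the opposite. Therefore
\[
0.012575\le p\le0.2,\qquad 0.04\le q\le0.36844,\qquad 0.2\le q/p<29.3 .
\]
It follows that the entries of the table not marked $0$ are positive on
the respective closed ranges. The only exceptions are the ties at $Z=2$
and at $q/p=80/7$, which separate the routes. The last rows give the
matrices $M_1,M_2,M_3$ and the map $f$. Its three branches take values
in $[0.97,3.69]$, $[0.81006,3.08]$ and $[0.81006,1.13]$, so $f$ maps
$J$ into its interior. We also find
\[
\det M_1=-99.408(0.05+0.1\sigma),\quad
\det M_2=-50.88(0.05+0.1\sigma),\quad
\det M_3=6.316 .
\]
In particular $|\det M_1|>5.6$ and $|\det M_2|<3.2$.

The map $f$ is not expanding in the variable $Z$, but a left
eigenvector of $M_2$ supplies a variable in which it is. The
characteristic polynomial of $M_2$ is
\[
t^2+(10.422X-2.5729)\,t-(2.2896+2.544X).
\]
Let $\Lambda$ denote its positive root. The polynomial is negative at
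$t=1.3$, and the trace of $M_2$ is negative precisely when $X>X_c$.
Thus $\Lambda>1.3$ and $\Lambda^2<|\det M_2|$. Let $N(u)=u_1-Z_-u_2$
satisfy $N(M_2u)=\Lambda N(u)$. Since $M_2(2,1)=(5.1164,6.316)$,
\[
Z_-=\frac{5.1164-2\Lambda}{6.316-\Lambda}<0.51,
\]
and so $N>0$ on the cone over $J$. Put $R_\alpha=N(M_\alpha u)/N(u)$.
In the variable $u_2/N=1/(Z-Z_-)$, the derivative of $f$ is
$\det M_\alpha/R_\alpha^2$. We claim that on each closed branch
\begin{equation}
1<R_\alpha<|\det M_\alpha|^{1/2}.
\label{R}
\end{equation}
For $C2$ we have $R_2=\Lambda$. For $C3$ we have
$R_3=1+(\Lambda-1)(2-Z_-)/(Z-Z_-)$, which lies in $(1,\Lambda]$. The
branch $C1$ meets $J$ only if $X>0.265$, because $q/p<11.1<80/7$ at
$X=0.265$, $Z=0.81$. For such $X$ the polynomial is positive at
$t=1.65$, so $\Lambda<1.65$ and $Z_->0.38$. On this branch
$p\le7q/80<0.033$ and $N\ge0.81-Z_-$. From
$(M_1-M_2)u=(24.9312,\,42.528)\,p$ we get
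\[
\Lambda<R_1=\Lambda+(24.9312-42.528Z_-)\,p/N<1.65+20.4\times0.033<2.33 .
\]
Since $2.33^2<5.6$, this proves (\ref{R}).

All these inequalities are strict, and adjacent routes are separated by
one and the same tie. The description therefore persists for $C^1$-close
scores. In the moving basis made of $u/N(u)$ and a fixed vector of
$\ker N$, the matrix $M_\alpha$ is triangular with bounded entries. Its
diagonal entries are $R_\alpha$ and $\det M_\alpha/R_\alpha$, and by
(\ref{R}) their moduli exceed some $\kappa_0>1$. The inverse of a
product of $k$ such matrices is $O(k\kappa_0^{-k})$, which gives
(\ref{expand}).

We use the following facts about an interval map with finitely many
$C^2$ branches and $\inf|f'|>1$ \cite{LaY,LiY,BG}. The iterated images
of a density of bounded variation are uniformly bounded. There are
finitely many ergodic absolutely continuous invariant probabilities,
and their supports are finite unions of intervals with disjoint
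interiors. Almost every point is generic for one of them. The entropy
of each is the mean of $\log|f'|$.

In our case there is only one such measure. Let $Z_1$ be the boundary
between $C1$ and $C2$, when it is present, and let $Z_2$ be that between
$C2$ and $C3$. At $Z_1$ the first stay at $\{3\}$ ends in $E$, and the
rest of $C1$ is the route $C3$. Thus $M_1=M_3M_2$ on that ray, and
$f(Z_1+0)$, which is close to $43/14$, lies in the branch $C3$. Suppose
that a support does not contain $Z_2$ in its interior, and let $I$ be
its longest component in the expanding variable. If $Z_1$ is not
interior to $I$, then $f(I)$ is a longer interval of the support.
Otherwise $Z_1$ cuts $I$ into a left part $I^-$ and a right part $I^+$,
and $f(I^+)$ lies in the branch $C3$. The maps $f|_{I^-}$ and
$f^2|_{I^+}$ are decreasing and expanding, and they agree at $Z_1$. So
$f(I^-)\cup f^2(I^+)$ is a longer interval of the support. Both cases
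are impossible. Every support thus contains a neighborhood of $Z_2$,
and $\mu$ is unique. With $\chi=\int\log R_\alpha\,d\mu>0$, its entropy
is
\[
\sum_\alpha\mu(C\alpha)\log|\det M_\alpha|-2\chi>0 .
\]

It remains to count the trajectories that are lost. Let $u\in\Omega_U$
belong to $G_k\setminus G_{k+1}$. Then $u_k=S^kH_k(u)$ lies in the cone
over $J$, has norm at least $c\kappa^kU$, and is not regular. So the
$k$-th iterate under $f$ of the ratio of $H_k(u)$ is within
$\theta_k=C(\kappa^kU)^{-1}\log^2(\kappa^kU)$ of an end of a branch.
Since the iterated densities are bounded, such ratios form a set of
measure $O(\theta_k)$. Also $|H_k(u)|=O(U)$. By (\ref{measure}),
\[
|\Omega_U\setminus G|/|\Omega_U|\le C\sum_k\theta_k=O(U^{-1}\log^2U).
\]
By (\ref{measure}) again, the ratio of $H(u)$ is generic for $\mu$ for
almost every $u\in G$. The duration of the $k$-th cycle is comparable
to $N(S^kH(u))$, and (i) follows.

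Finally, restrict the uniform probability on $\Omega_U$ to $G$ and take
its image under $H$. This image has mass $1-O(U^{-1}\log^2U)$ and
density at most $(1+C/U)/|\Omega_U|$. It is carried by the
$C$-neighborhood of $\Omega_U$, whose area is $(1+O(1/U))|\Omega_U|$.
It is therefore within $O(U^{-1}\log^2U)$ of the uniform probability,
under which $Z$ is uniform in $J$. This proves (ii) and completes the
proof of Theorem 1.\done

So far we have discarded a trajectory as soon as two species invade
almost simultaneously. We will now show that, if volume expands fast
enough, this happens only finitely often to almost every trajectory.

Let $b(x)=\sum x_jb_j$, and suppose that all links are edges between
vertices, so that $\Sigma=E+w^*$. We identify $\Sigma$ with $E$ and put
$d=\dim E$. A {\it limit path} is a Lipschitz curve in $V$ whose
velocity is almost everywhere a convex combination of the $b_j$ of the
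leading species. The rescaled solutions $v(\ell t)/\ell$ of
(\ref{logflow}) are uniformly Lipschitz, and a species with depth of
order $\ell$ has an exponentially small population. Hence all their
limits as $\ell\to\infty$, with $y^0$ bounded, are limit paths. This is
the known relation between replicator and best response dynamics
\cite{GH,HSV}.

Let $\cC\subset E$ be a closed convex cone tiled by the closures of the
$\cC_\alpha$. Suppose that on $\cC\setminus\{0\}$ only the two species
of $\gamma$ lead, and that a linear form $N$ is positive there. We call
$\cC$ {\it trapping} if every limit path from a point
$u\in\cC\setminus\{0\}$ returns to $\cC$ within a time $O(|u|)$, and
its first return $u'$ is interior to $\cC$ and satisfies
\begin{equation}
\Lambda_-N(u)<N(u')<\Lambda_+N(u),\qquad\Lambda_->1 .
\label{trap}
\end{equation}
The flow crosses the distant part of $\cC$ transversally. By
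compactness of the rescaled solutions, for large $U$ the true first
return map $P$ is defined on $\cC^U=\cC\cap\{N\ge U\}$, maps this set
into itself, and satisfies (\ref{trap}). It is smooth, and it is
injective because it is a first return map.

\claim{Lemma 3}{Suppose that $\cC$ is trapping, that (\ref{expand})
holds, and that $|\det DP|\ge\mathcal J>\Lambda_+^{d-1}$ on $\cC^U$.
Let $Y\subset\cC$ have full measure. Then almost every trajectory from
$\cC^U$ converges to the union of the routes, and from some turn on it
takes them in the order of the $S$-itinerary of a point of $Y$.}

\prf Consider initial points with $N(u)\le U'$. Their $k$-th images
satisfy $N\le\Lambda_+^kU'$. The points of $\cC$ in this range that are
not regular have volume $O(k^2\Lambda_+^{k(d-1)})$. As $P^k$ is
injective, their preimage has volume
$O(k^2(\Lambda_+^{d-1}/\mathcal J)^k)$, which is summable. By the
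Borel--Cantelli lemma, almost every $u$ has $P^ku\in G$ for some $k$.
Convergence follows from Lemma 1. By Lemma 2, the preimage of
$\cC\setminus Y$ under each $H\circ P^k$ is null.\done

The points whose trajectories cross the interior of $\cC^U$ form an
open set in $V$. By transversality, the conclusion of Lemma 3 holds
almost everywhere in that set.

The Jacobian can be found without resolving the simultaneous invasions.
The speed across the section is constant up to $o(1)$ as
$|u|\to\infty$. Taking the trace of (\ref{K}), we obtain from
Liouville's formula
\begin{equation}
\log|\det DP|=\sum_{i<j}\Delta_{ij}\int x_ix_j\,dt+o(1),\qquad
\Delta_{ij}=g_{ii}+g_{jj}-g_{ij}-g_{ji}.
\label{liouville}
\end{equation}
The product $x_ix_j$ is exponentially small unless the limit path is
near a point where $i$ and $j$ both lead. Suppose that the lead passes
from $i$ to $j$ while the other depths are of order $|u|$. Put
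$\lambda_+=g_{ji}-g_{ii}$ and $\lambda_-=g_{jj}-g_{ij}$, both positive.
Up to exponentially small terms,
$\frac{d}{dt}\log(x_j/x_i)=\lambda_+x_i+\lambda_-x_j$. The passage thus
contributes
\begin{equation}
\int_0^1\frac{(\lambda_--\lambda_+)\,dx}{\lambda_+(1-x)+\lambda_-x}
=\log\frac{\lambda_-}{\lambda_+}
\label{edge}
\end{equation}
to (\ref{liouville}), up to $o(1)$. The two halves of $\gamma$ count as
one passage. The product of the ratios $\lambda_-/\lambda_+$ along a
route equals $|\det M_\alpha|$, since each side of the polygon
(\ref{polygon}) preserves the flux of its constant velocity.

We can now treat the system (\ref{new}) and prove Theorem 2. Let
$\gamma$ be the edge $2\to3$, and write the depths on $E$ as
\[
r\,(2+\theta,\ 0,\ 0,\ 1,\ 1+\theta/2-z/4).
\]
Let $\cC$ be given by $0.4\le\theta\le2.05$ and $|z|\le1.5$, and let
$N=r$. The columns of (\ref{new}) are the growth rates at the vertices.
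Put $z'=\theta-1+z/\Lambda$. After the stays at $3$ and at $4$ the
depths are
\[
r\,(1+\theta,\ \Lambda,\ 0,\ 0,\ \Lambda+(1+\theta)/2-z/4),\qquad
\Lambda r\,(0,\ 1,\ 2+2\theta,\ 0,\ 1/2-z'/4).
\]
If $z'<0$, species $2$ ends the stay at $1$, with depths
$\Lambda r\,(0,0,2+2\theta,1,-z'/4)$. If $z'>0$, species $5$ comes
first, and the depths after the stays at $1$ and at $5$ are
\[
\Lambda r\,(0,\ z'/2,\ 2+2\theta,\ 1-z'/2,\ 0),\qquad
\Lambda r\,(z'/2,\ 0,\ 2+2\theta-4z',\ 1,\ 0).
\]
For large $\Lambda$ the entries not marked $0$ are positive. The stay
at $2$ completes the turn, and in both cases
\begin{equation}
r'=\Lambda r,\qquad z'=\theta-1+z/\Lambda,\qquad
\theta'=2\theta-\tfrac72\max(z',0).
\label{lozi}
\end{equation}
On $(\theta,z)$ this is a map of Lozi type \cite{Lozi}. Up to
$O(1/\Lambda)$, we have $0.425\le\theta'\le2$ and $-0.6\le z'\le1.05$.

On the face of the species $1,5,2$ we have $s_2>s_5>s_1$. The lead can
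therefore pass among them only in the order $1,5,2$, and the limit path
is unique even when $z'=0$. The same holds for nearby matrices, whose
two linear branches are close to those of (\ref{lozi}). So $\cC$ is
trapping, with $\Lambda_-=0.99\Lambda$ and $\Lambda_+=1.01\Lambda$.

For (\ref{new}), the edges $2\to3$, $3\to4$ and $4\to1$ have the ratios
$\lambda_-/\lambda_+=\Lambda$, $2\Lambda$ and $1$. The three pairs
among $1,5,2$ have $\Delta_{ij}=0$. For nearby matrices these three
$\Delta_{ij}$ are small. The corresponding integrals $\int x_ix_j\,dt$
are uniformly bounded, since $x_ix_j\le e^{-|\log(x_i/x_j)|}$ and the
logarithm moves monotonically at a rate above $1/4$ near that face.
Hence $|\det DP|\ge1.5\Lambda^2>\Lambda_+^2$ on $\cC^U$, as Lemma 3
requires for $d=3$.

To check (\ref{expand}), use the linear coordinates $(r,r\theta,rz)$.
As $\Lambda\to\infty$, the inverse matrices of the short and the long
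turn tend to matrices whose first two rows vanish. Their third rows are
$(1,-\frac12,1)$ and $(1,-\frac12,-\frac34)$. A product of these limits
with $l$ long turns has norm at most $C(3/4)^l$. Three short turns
cannot be consecutive, since two of them take $\theta\ge0.4$ to
$\theta\ge1.6$. So there is a fixed length at which all admissible
products of the limits have norm below $1/2$. This persists for large
$\Lambda$ and for nearby matrices, and it implies (\ref{expand}).

By Lemma 3, it remains to study the itineraries of $S$. In the same
coordinates, $M_\alpha/\Lambda$ tends to the map
\[
(\delta_1,\delta_2,\delta_3)\mapsto(\delta_1,\ \delta_2',\ \delta_2-\delta_1),
\qquad
\delta_2'=2\delta_2\quad\hbox{or}\quad\tfrac72\delta_1-\tfrac32\delta_2 .
\]
Both limits send the cone $100|\delta_1|\le|\delta_2|$,
$|\delta_3|\le|\delta_2|$ strictly into itself, and multiply
$|\delta_2|$ there by at least $1.465$. For large $\Lambda$ and nearby
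matrices, the product $M_\omega$ along a word $\omega$ of length $k$
thus has norm at least $c(1.45\Lambda)^k$. A point of $\cC$ with
$r\le1$ whose itinerary begins with $\omega$ satisfies
$|M_\omega u|\le C(1.01\Lambda)^k$. Such points lie in a slab of width
$C(1.01/1.45)^k$, so their volume is at most $C\,1.4^{-k}$.

Now fix a collection of $m<1.4^k$ blocks of length $k$. The points with
$r\le1$ whose itineraries contain only these blocks have volume at most
$Cm^j1.4^{-jk}$ for every $j$, and so form a null set. There are
countably many such collections, and itineraries are constant on rays.
Almost every itinerary therefore has at least $1.4^k$ blocks of each
length $k$. This proves Theorem 2.\done

Finally we will construct the games of Theorem 3. We take
$V=\R^2\times\R^{D+3}$, with $v=(p,\xi)$. The vector $p$ will turn like
the hand of a clock, and during each turn a fixed program will act on
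the data
\[
\xi=\xi_0\,(1,\theta,\zeta,z),\qquad \xi_0>0,\quad\theta\in\R^D .
\]
We write $r=\max_ia_iv$. We describe the program first and the species
afterwards.

A {\it gate} consists of finitely many pairs
$(\varphi_\alpha,\beta_\alpha)$, each a linear form and a vector on the
data space, and of a number $\rho$. It acts by
\begin{equation}
(r,\xi)\mapsto(r,\xi)+\varphi_\alpha(\xi)\,(\rho,\beta_\alpha),
\qquad\hbox{where $\alpha$ maximizes }\varphi_\alpha(\xi).
\label{gate}
\end{equation}
The maximum must be positive on the data that reach the gate. We
require either that there be a single pair, with $1+\varphi(\beta)>0$,
or that $\varphi_\alpha(\beta_{\alpha'})=0$ for all $\alpha,\alpha'$.
In case of a tie, we allow every convex combination of the tied
$\beta_\alpha$ as an outcome. Only the last gate will have $\rho\ne0$.

Let $y$ be one of the coordinates $\theta_i,\zeta,z$, and let $e$ be
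the corresponding basis vector. Let $\psi_\alpha$ and $\psi$ be affine
functions of the remaining ones. On a bounded range of
$(\theta,\zeta,z)$, and with $C$ large, each of the following
operations is performed by two gates.
\begin{itemize}
\item[(a)] The gates $(\xi_0(C+y),(\tau-1)e)$ and
$(\xi_0,-C(\tau-1)e)$ multiply $y$ by $\tau>0$.
\item[(b)] The gates $(\xi_0(C+\psi_\alpha),\tau e)$ and
$(\xi_0,-C\tau e)$ add $\tau\max_\alpha\psi_\alpha$ to $y$. This is
exact even at a tie.
\item[(c)] The gates $(\xi_0(C+\psi_\alpha+\psi),\tau_\alpha e)$ and
$(\xi_0(C+\psi_\alpha),-\tau_\alpha e)$ add $\tau_\alpha\psi$ to $y$,
where $\alpha$ maximizes $\psi_\alpha$. At a tie the change is bounded.
\end{itemize}

Extend $f$ to $[-4,4]^D$ by $f(\theta)=\theta/4$ outside the original
cube. Cut the larger cube by all the hyperplanes $\{h_l=0\}$ that bound
the pieces of $f$, and number the open cells $\alpha=1,2,\dots$. On the
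cell $\alpha$ the map $f$ is an affine map $f_\alpha$, and
$\sum_l|h_l|$ is an affine function $\psi_\alpha$ which strictly
exceeds all the other $\psi_{\alpha'}$. Let $\cC$ be the cone
\begin{equation}
|\theta_i|\le4,\qquad|\zeta|\le1,\qquad|z|\le1/4,\qquad
B/2\le r/\xi_0\le2B ,
\label{box}
\end{equation}
where $B$ is a large constant. The program has five steps.
\begin{enumerate}
\item By (c), add to $z$ the number $\alpha$ of the cell containing
$\theta$.
\item Replace $(\theta,\zeta)$ by
$(f_\alpha(\theta),\zeta/\det Df_\alpha)$. This affine map has
determinant one, so it is a product of elementary shears and
translations. Each factor is performed by (c), with the selecting
functions $2\alpha'z-\alpha'^2$, which pick the label nearest to $z$,
and with $\tau_{\alpha'}=0$ for $\alpha'\ne\alpha$. This is done for
every $\alpha$ in turn.
\item By (a), shrink $\zeta$ and $z$ so that $|\zeta|,|z|\le1/8$ for
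all outcomes, including those of ties.
\item For each $i$ and each sign, use (b) to add
$\max(0,\pm\theta_i-2)$ to $z$, and then to subtract $\max(0,z-1)$ from
$\pm\theta_i$. Shrink $z$ again to $|z|\le1/8$. The effect is to replace
$\pm\theta_i$ by $\min(\pm\theta_i,3-z)$, where $z$ is the value before
the addition.
\item Multiply $\xi$ by a large number $\Lambda$, using (a) on each of
$\theta_i,\zeta,z$ and then the gate $(\xi_0,(\Lambda-1)e_0)$, where
$e_0$ is the basis vector of $\xi_0$. Finish with the gate $(\xi_0,0)$
having $\rho=B/2$.
\end{enumerate}
The set of possible values of $(\theta,\zeta,z)$ is bounded at each
stage, so the constants can be chosen successively. Those of steps 1--4
do not depend on $\Lambda$ or $B$. Every outcome has
$|\theta_i|\le3.125$ and $|\zeta|,|z|\le1/8$. If $\theta$ starts in an
open cell, no tie occurs and $\theta$ ends as $f(\theta)$.

Suppose that the program has $m$ gates. Take a regular polygon centered
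at the origin, with corners $q_0,\dots,q_{m+1}$ indexed cyclically. Let
$\nu_j$ be the linear form equal to $1$ on the side $q_{j-1}q_j$. Each
side gives a clock species $j$, with
\[
a_j=(\nu_j,0),\qquad b_j=(q_j-q_{j-1},0)\quad(j\ne1),\qquad
b_1=(\tfrac12\Lambda q_1-q_0,0).
\]
Place the gates in order at the corners $q_2,\dots,q_{m+1}$. Each pair
of the gate at $q_j$ gives a species with
\[
a=\big(\tfrac12(\nu_j+\nu_{j+1}),\varphi_\alpha\big),\qquad
b=(o,\beta_\alpha),
\]
where $o\in\R^2$ is defined by
\[
\nu_jo=\rho-2-2\varphi_\alpha(\beta_\alpha),\qquad\nu_{j+1}o=\rho+2 .
\]
The game is $g_{ik}=a_ib_k$, where $i$ and $k$ run over all these
species. Such factorizations are familiar from the embedding of other
systems in Lotka--Volterra equations \cite{Brenig,AFP1}.

Let $\gamma$ be the edge $0\to1$, so that $E=\{(rq_0,\xi)\}$ and
$d=D+4$. We follow a limit path from the cone (\ref{box}). While the
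clock species $j$ leads, $\xi$ is constant and $p$ moves along side $j$
of the polygon magnified by $r$. The exception is $j=1$, for which $p$
moves from $rq_0$ to $\frac12\Lambda rq_1$. The best species of the
gate at $q_j$ takes the lead when $(\nu_j-\nu_{j+1})p$ has fallen to
$2\max\varphi_\alpha$. Under every velocity of that gate, the ranking
inside the gate is unchanged and $r$ grows at the rate $\rho$.
Meanwhile species $j$ falls behind at the rate
$2+2\varphi_\alpha(\beta_\alpha)>0$, and species $j+1$ catches up at
the rate $2$. The gate thus leads for the time $\max\varphi_\alpha$,
evaluated on entry, and performs exactly (\ref{gate}). Every change of
the lead is transverse, since $a_{j+1}-a_j$ is also positive on $b_j$
and on $b_{j+1}$.

No other species interferes if $B$ is chosen large after $\Lambda$.
Indeed, all the ratios $\varphi_\alpha/\xi_0$ have bounds independent
of $B$, whereas $r\ge B\xi_0/4$ throughout the turn. Moreover
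$\frac12(\nu_j+\nu_{j+1})p<\max_i\nu_ip$ off the ray through $q_j$. So
a gate can lead only in an arbitrarily narrow sector around its own
corner, where all clock species but $j$ and $j+1$ are behind.

One turn therefore runs the program, with
\[
\xi_0'=\Lambda\xi_0,\qquad r'=\tfrac12\Lambda(r+B\xi_0).
\]
The cone (\ref{box}) is trapping, with $N=\xi_0$ and
$\Lambda_\pm=\Lambda\pm1$. Each cell $\alpha$ defines a route and its
cone. In the coordinates $(r/B,\xi)$, the matrix $M_\alpha/\Lambda$ is
invertible and independent of $\Lambda$ and $B$. Hence (\ref{expand})
holds for large $\Lambda$, and $|\det M_\alpha|\ge c\Lambda^d$.

The species of one gate have equal scores against one another, so
$\Delta=0$ for each pair of them. They also have equal scores against
the two adjacent clock species, and each of those has equal scores
against them. In (\ref{liouville}) and (\ref{edge}) they thus count as
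a single species, whether or not they are tied. It follows that
\[
|\det DP|=(1+o(1))\,|\det M_\alpha|
\]
on the whole cone. For large $\Lambda$, and then large $U$, this
exceeds $2(\Lambda+1)^{d-1}$ on $\cC^U$. So Lemma 3 applies.

Assign to each piece of $f$ the species of the first gate whose cells
lie in that piece. A regular turn visits exactly one species of this
gate, and $S$ acts on $\theta$ by $f$. The set of points of $\cC$ with
$f(\theta)\in Y$ has full measure, because the branches are invertible.
Lemma 3 thus gives the conclusion of Theorem 3, for each fixed $y^0$,
at almost every $v$ whose trajectory crosses the interior of $\cC^U$.
One value of $U$ serves for all $|y^0|<1$. These pairs $(y^0,v)$ form
an open set, in which the conclusion holds almost everywhere by
Fubini's theorem. The map $(y^0,v)\mapsto x$ is a submersion onto the
interior of the simplex. The image $O$ of our set is therefore open,
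and its exceptional subset is null. This proves Theorem 3.\done

We will close with the limits of these results. For the system
(\ref{chaw}) we have not shown that the exceptional set is null. Its
return map folds at $Z=2$, so Lemma 3 does not apply. Theorem 2 bounds
the number of blocks, but does not assert that their frequencies
converge. The games of Theorem 3 are special: they have low rank, and
the species of one gate are neutral toward each other. We claim
robustness only in Theorems 1 and 2.

There is no conflict with the absence of infinite switching \cite{CG},
since none of the theorems requires every path of the network to be
followed. As for the question of \cite{BL}, each single sequence in
Theorem 2 attracts only a null subset of the open set found there.
Together, however, the aperiodic sequences attract almost all of it.

\begin{table}[h]
\begin{tabular}{|l|c|l|}\hline
route&saddle&depths at the end of the stay\\ \hline
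$C1$ and $C2$&$\{5\}$&$(0,\ u_2-u_1/2,\ 0.1u_1,\ 0.1u_1,\ 0)$\\
($Z<2$)&$\{1,5\}$&$(0,\ 0,\ p,\ q+0.8p,\ 0)$\\
&$\{2\}$&$(20p,\ 0,\ 0,\ q,\ 8p)$\\ \hline
$C1$, continued&$\{3\}$&$(172p/7,\ 8p,\ 0,\ q-80p/7,\ 0)$\\
($q/p>80/7$)&$\{5\}$&$(60p/7,\ 0,\ 1.6p,\ q'+1.28p,\ 0)$\\
&$\{2\}$&$(284p/7,\ 0,\ 0,\ q',\ 12.8p)$\\
&$\{3\}$&$(284p/7+0.4q',\ 0.7q',\ 0,\ 0,\ 20.576p-0.7q)$\\
&$\{3,4\}$&$(50.5312p-0.09q,\ 74.528p-2.1q,\ 0,\ 0,\ 0)$\\ \hline
$C2$, continued&$\{3\}$&$(20p+0.4q,\ 0.7q,\ 0,\ 0,\ 8p-0.7q)$\\
($q/p<80/7$)&$\{3,4\}$&$(25.6p-0.09q,\ 32p-2.1q,\ 0,\ 0,\ 0)$\\ \hline
$C3$&$\{5\}$&$(u_1-2u_2,\ 0,\ 0.2u_2,\ 0.2u_2,\ 0)$\\
($Z>2$)&$\{2\}$&$(u_1+2u_2,\ 0,\ 0,\ 0.04u_2,\ 1.6u_2)$\\
&$\{3\}$&$(u_1+2.016u_2,\ 0.028u_2,\ 0,\ 0,\ 1.572u_2)$\\
&$\{3,4\}$&$(u_1+3.1164u_2,\ 6.316u_2,\ 0,\ 0,\ 0)$\\ \hline
\end{tabular}
\caption{The three cycles of \protect\cite{Chaw}, started from the
depths $(u_1,u_2,0,0,0)$. Each row is obtained from the preceding state
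by subtracting the growth rates, multiplied by the time the invader
needs to reach depth zero. Here $q'=q-80p/7+0.32p$, and all
coefficients are exact.}
\label{tab}
\end{table}

\end{document}
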